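\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\kr}{\mathrm{KR}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

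\title[Adapted Wasserstein distance for SDEs with Borel coefficients]{Adapted Wasserstein distance between the laws of SDEs with Borel coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the bicausal optimal transport problem with submodular cost between the laws of two scalar stochastic differential equations, assuming only that each equation has a weak solution that is unique in law. One coupling is optimal for all such costs, and under it the two equations are driven by the same Wiener process. It is the only optimiser for the adapted $p$-Wasserstein distance when $p>1$. The proof constructs a continuous-time Knothe--Rosenblatt rearrangement between stochastically increasing Markov processes, and it also covers equations with order-preserving jumps. Examples show that uniqueness in law cannot be dropped and that the result fails for the supremum norm.
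\end{abstract}

\maketitle

\section{Introduction}

A distance between stochastic models that is to be used for optimal stopping or control must register when information becomes available. The adapted Wasserstein distance does so, but in continuous time it can rarely be evaluated. The main exception concerns scalar stochastic differential equations (SDEs). Backhoff-Veraguas, K\"allblad and Robinson \cite[Theorem~1.3]{BKR} proved that it is optimal to drive both equations by one Wiener process, provided that the coefficients are continuous and of linear growth and that pathwise uniqueness holds.

In this paper we replace these three hypotheses by the requirement that each equation determine a law. Our results are the following:
\begin{enumerate}[label=(\roman*)]
\item optimality of a synchronous coupling for time-dependent Borel coefficients, under weak existence and uniqueness in law alone;
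\item uniqueness of the optimiser for every strictly submodular running cost;
\item existence and optimality of a continuous-time Knothe--Rosenblatt rearrangement between stochastically increasing Markov processes, which need not be semimartingales;
\item an extension of (i) and (ii) to SDEs with order-preserving jumps;
\item examples marking the limits of these results, among them smooth SDEs for which the synchronous coupling is not optimal for the supremum norm.
\end{enumerate}

\subsection*{Adapted Wasserstein distance}

Let $\Omega$ be the space of c\`adl\`ag paths $[0,1]\to\R$, with the Skorokhod topology and the canonical filtration $(\F_t)$. For $p\ge0$, let $\Pc_p$ be the set of laws on $\Omega$ under which $\int_0^1|\omega_t|^p\D t$ is integrable. We write $(X,Y)$ for the canonical process on $\Omega\times\Omega$ and set $\G_t=\F_t\otimes\F_t$.

\begin{definition}[bicausal couplings]\label{def:bc}
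A coupling $\pi$ of $\mu$ and $\nu$ is \emph{bicausal}, written $\pi\in\cplbc(\mu,\nu)$, if for all $t\in[0,1]$ and all bounded Borel $f\colon\Omega\to\R$,
\[
\E^\pi[f(X)\mid\G_t]=\E^\mu[f\mid\F_t](X),\qquad \E^\pi[f(Y)\mid\G_t]=\E^\nu[f\mid\F_t](Y).
\]
\end{definition}

For laws of continuous processes this is equivalent to \cite[Definition~1.1]{BKR}, and we refer to that paper for the history of the notion. For $p\ge1$ and $\mu,\nu\in\Pc_p$, the \emph{adapted Wasserstein distance} is given by
\begin{equation}\label{eq:aw}
\AW_p^p(\mu,\nu)\coloneqq\inf_{\pi\in\cplbc(\mu,\nu)}\E^\pi\Big[\int_0^1|X_t-Y_t|^p\D t\Big].
\end{equation}
A real function $c$ on a product of two partially ordered sets is \emph{submodular} if
\[
c(x,y)+c(x',y')\le c(x,y')+c(x',y)\qquad\text{whenever }x\le x',\ y\le y'.
\]
Vectors and paths are ordered pointwise. A function on $\R\times\R$ is \emph{strictly} submodular if the inequality is strict for $x<x'$, $y<y'$. Thus $|x-y|^p$ is submodular for $p\ge1$, and strictly so for $p>1$. The word increasing is always meant in the weak sense.

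\subsection*{Optimality and uniqueness of the synchronous coupling}

Consider the SDE
\begin{equation}\label{eq:sde}
\D X_t=b(t,X_t)\D t+\sigma(t,X_t)\D W_t,\qquad X_0=x_0,\qquad t\in[0,1].
\end{equation}
As usual, a solution is required to satisfy $\int_0^1(|b|+\sigma^2)(t,X_t)\D t<\infty$ almost surely.

\begin{assumption}\label{ass:main}
The functions $b\colon[0,1]\times\R\to\R$ and $\sigma\colon[0,1]\times\R\to[0,\infty)$ are Borel. For the given initial value $x_0$, equation \eqref{eq:sde} has a weak solution, and all weak solutions have the same law.
\end{assumption}

Given two such equations, a \emph{synchronous coupling} is the joint law of a pair of solutions that are defined on one filtered probability space and driven by the same Wiener process. Without pathwise uniqueness there can be many synchronous couplings, with different costs. Our main result selects one of them.

\begin{theorem}\label{thm:main}
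Let $(b,\sigma,x_0)$ and $(\bar b,\bar\sigma,\bar x_0)$ satisfy Assumption~\ref{ass:main}, and let $\mu,\nu$ be the laws of the solutions. There is a synchronous coupling $\pi^*\in\cplbc(\mu,\nu)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $p\ge1$ with $\mu,\nu\in\Pc_p$, the coupling $\pi^*$ attains the infimum in \eqref{eq:aw}.
\item If moreover $p>1$, no other bicausal coupling attains it.
\item If pathwise uniqueness holds for at least one of the two equations, then $\pi^*$ is the only synchronous coupling.
\end{enumerate}
\end{theorem}

The same coupling is optimal for general submodular costs, including path-dependent ones (Theorem~\ref{thm:kr}). Theorem~\ref{thm:jumps} allows the equations to have jumps.

Synchronous optimality was first shown by Bion-Nadal and Talay \cite{BT}, using PDE methods, for $p=2$ and smooth non-degenerate coefficients. After \cite{BKR}, Hitz and Robinson \cite{HR} treated two classes of equations with discontinuous drift, and they recorded as unknown whether optimality holds beyond their assumptions. Recently Jiang and Lim \cite{JL} admitted submodular costs on path space. Their results include It\^o equations with bounded measurable coefficients and uniformly positive $\sigma$, as well as fractional equations, which we do not consider. All of these works use pathwise unique strong solutions. For weak solutions, the set of bicausal couplings was described by Cont and Lim \cite{CL}. Uniqueness of the optimiser beyond the smooth quadratic setting of \cite{BT} is left open in \cite[Section~3.3]{BKR}.

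Theorem~\ref{thm:main} answers the questions of \cite{HR} and \cite{BKR}. By the Yamada--Watanabe theorem \cite{YW}, it applies whenever the equations have pathwise unique solutions, with no continuity, growth or ellipticity condition. It also applies to equations with no strong solution, such as those of Barlow \cite{Ba} and that of sticky Brownian motion.

\subsection*{The Knothe--Rosenblatt rearrangement in continuous time}

The proofs in \cite{BKR,HR,JL} approximate the equations, by monotone numerical schemes or by equations with better coefficients. We keep the two laws fixed and approximate only the coupling. This makes sense for the following class of processes.

\begin{definition}[stochastically increasing Markov laws]\label{def:M}
A law $\mu$ on $\Omega$ belongs to $\M$ if it has no fixed jump times and, for all $s<t$, there are a Borel kernel $P_{s,t}$ and a Borel set $S\subset\R$ such that $\mu(\omega_t\in\cdot\mid\F_s)=P_{s,t}(\omega_s,\cdot)$, $\mu(\omega_s\in S)=1$, and $x\mapsto P_{s,t}(x,(a,\infty))$ is increasing on $S$ for each $a\in\R$.
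\end{definition}

All real L\'evy processes and all real continuous strong Markov processes have laws in $\M$; see Remark~\ref{rem:strong}. For $\mu,\nu\in\M$ and a partition $\T$ of $[0,1]$, let $\pi^\T$ be the coupling of $\mu$ and $\nu$ that joins the values on $\T$ by the Knothe--Rosenblatt rearrangement and fills in the two paths conditionally independently; see Section~\ref{sec:discrete}. In general $\pi^\T$ is not bicausal.

\begin{theorem}\label{thm:kr}
Let $\mu,\nu\in\M$. As the mesh of $\T$ tends to zero, $\pi^\T$ converges weakly to a coupling $\pi^\kr_{\mu,\nu}\in\cplbc(\mu,\nu)$, under which $(X,Y)$ is Markov. Moreover, let $p\ge0$ and $K>0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\mu,\nu\in\Pc_p$. Let $c\colon[0,1]\times\R^2\to\R$ be Borel with $|c(t,x,y)|\le K(1+|x|^p+|y|^p)$, and let each $c(t,\cdot,\cdot)$ be continuous and submodular. Then $\pi^\kr_{\mu,\nu}$ minimises $\E^\pi[\int_0^1c(t,X_t,Y_t)\D t]$ over $\cplbc(\mu,\nu)$. If each $c(t,\cdot,\cdot)$ is strictly submodular, it is the only minimiser.
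\item Suppose that $\|\omega\|_\infty^p$ is integrable under $\mu$ and $\nu$. Let $C\colon\Omega\times\Omega\to\R$ be continuous and submodular with $|C(\omega,\bar\omega)|\le K(1+\|\omega\|_\infty^p+\|\bar\omega\|_\infty^p)$. Then $\pi^\kr_{\mu,\nu}$ minimises $\E^\pi[C(X,Y)]$ over $\cplbc(\mu,\nu)$. If $\mu$ and $\nu$ are carried by continuous paths, $C$ need only be defined on pairs of such paths.
\end{enumerate}
\end{theorem}

The discrete-time counterpart goes back to R\"uschendorf \cite{Ru85}; see also \cite{BBLZ} and \cite[Proposition~3.5]{BKR}. The idea that the synchronous coupling is a limit of Knothe--Rosenblatt rearrangements is due to \cite{BKR}. The closest precursor of our construction is the comonotone flow of B\'erard and Fr\'enais \cite{BF}. It couples copies of a single stochastically monotone Feller process and is characterised by maximality in the supermodular order. Theorem~\ref{thm:kr} concerns two different processes, needs neither time-homogeneity nor a Feller property, and gives uniqueness among all bicausal couplings for a single cost. For L\'evy processes in $\R^d$ and the quadratic cost, optimal couplings are obtained in \cite{KL,LO}.

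To deduce Theorem~\ref{thm:main} we prove two more facts. First, uniqueness in law forces $\mu\in\M$. Second, $\pi^\kr_{\mu,\nu}$ is synchronous. The reason for the latter is that, at almost every time, a small increment of an It\^o process is close to a multiple of the Brownian increment, however rough the coefficients are.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} collects preliminary facts. We prove Theorem~\ref{thm:kr} in Section~\ref{sec:kr}. In Section~\ref{sec:sde} we prove Theorem~\ref{thm:main} together with its extension to jumps. Section~\ref{sec:examples} contains the examples.

\section{Preliminary results on couplings and approximation}\label{sec:prelim}

Throughout, $(\T_n)$ denotes a sequence of partitions of $[0,1]$ with mesh tending to zero. We write the points of a partition as $0=t_0<\dots<t_N=1$, suppressing $n$, and set $h_k=t_{k+1}-t_k$ and $\delta_kZ=Z_{t_{k+1}}-Z_{t_k}$. The jump of $Z$ at time $t$ is $\Delta Z_t$.

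\subsection{Couplings with fixed marginals}

We shall also couple several laws $\mu^1,\dots,\mu^d$ on $\Omega$. Write $(X^1,\dots,X^d)$ for the canonical process and $(\G_t)$ for its filtration. Call a coupling $\pi$ \emph{causal at time $t$} if
\[
\E^\pi[f(X^i)\mid\G_t]=\E^{\mu^i}[f\mid\F_t](X^i)\qquad\text{for all $i$ and all bounded Borel $f$.}
\]
Suppose that this holds at all times. By backward martingale convergence it then holds with $\G_{t+}$ and $\F_{t+}$ too. Hence every local martingale in the augmented filtration of $X^i$ remains a local martingale in the augmented joint filtration. In particular, compensators and semimartingale decompositions are preserved.

The set of couplings of $\mu^1,\dots,\mu^d$ is weakly compact. The next fact is well known; cf.\ \cite{BL} and \cite[Section~3]{JL}.

\begin{lemma}\label{lem:fixed}
Let $\pi^n\to\pi$ weakly, where all are couplings of $\mu^1,\dots,\mu^d$. Let $\Theta_1,\dots,\Theta_d$ be Borel maps from $\Omega$ to Polish spaces. Then the law of $(\Theta_i(X^i))_{i\le d}$ under $\pi^n$ converges weakly to its law under $\pi$. In particular, $\E^{\pi^n}[f(X^1)g(X^2)]\to\E^\pi[f(X^1)g(X^2)]$ for $f\in L^2(\mu^1)$ and $g\in L^2(\mu^2)$.
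\end{lemma}

\begin{proof}
By Lusin's theorem, $\Theta_i$ is continuous on a closed set $A_i$ with $\mu^i(A_i)>1-\varepsilon$. If $F$ is continuous and $|F|\le1$, then $F(\Theta_1,\dots,\Theta_d)$ agrees on $\prod_iA_i$ with a continuous function on $\Omega^d$ that is bounded by one. Under any coupling, the integrals of these two functions differ by at most $2d\varepsilon$. This proves the first claim. The second follows by uniform integrability, as $2|fg|\le f^2+g^2$.
\end{proof}

We also use the classical rearrangement inequality \cite[Corollary~3]{Ru83}. If $v\colon\R^2\to\R$ is bounded, Borel and submodular, and $\xi,\bar\xi$ are real random variables with quantile functions $q,\bar q$, then
\begin{equation}\label{eq:rearr}
\E[v(\xi,\bar\xi)]\ge\int_0^1v(q(u),\bar q(u))\D u.
\end{equation}
Equality holds when $\xi$ and $\bar\xi$ are increasing functions of a common random variable.

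\subsection{Adapted step approximation}

\begin{lemma}\label{lem:step}
Let $\mu$ be a law on $\Omega$, and let $H\in L^1(\D t\otimes\mu)$ be progressively measurable for the augmented filtration. Along $\T_n$, define
\[
H^n_t=H^n_k\coloneqq\E^\mu\Big[\frac1{h_k}\int_{t_k}^{t_{k+1}}H_r\D r\Bigm|\F_{t_k}\Big],\qquad t\in(t_k,t_{k+1}].
\]
Then $H^n\to H$ in $L^1(\D t\otimes\mu)$.
\end{lemma}

\begin{proof}
The maps $H\mapsto H^n$ are linear contractions of $L^1$. After truncating $H$ and replacing it by $\varepsilon^{-1}\int_{(t-\varepsilon)^+}^tH_r\D r$, we may therefore assume that $H$ is bounded and continuous, with $H_t$ measurable for the completion of $\F_t$. The step process with values $H_{t_k}$ is then fixed by the $n$th map and converges to $H$.
\end{proof}

\section{The Knothe--Rosenblatt rearrangement: Convergence and optimality}\label{sec:kr}

\subsection{The rearrangement along a partition}\label{sec:discrete}

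Let $\mu\in\M$ and fix a partition $\T$. Let $q_y$ be the left-continuous quantile function of $P_{t_k,t_{k+1}}(y,\cdot)$, and let $S$ be the corresponding set from Definition~\ref{def:M}. With $\bar\R=[-\infty,\infty]$, define
\[
Q_k(x,u)\coloneqq\sup\{q_y(u):y\in S,\ y\le x\}\in\bar\R,\qquad x\in\bar\R,\ u\in(0,1).
\]
This function is increasing in both variables and left-continuous in $u$, hence Borel. It equals $q_x(u)$ for $x\in S$.

Now let $\mu^1,\dots,\mu^d\in\M$, with associated functions $Q^i_k$, and take independent uniform random variables $U_{-1},U_0,\dots,U_{N-1}$. Let $X^i_0$ be the $U_{-1}$-quantile of the initial law of $\mu^i$, and set
\[
X^i_{t_{k+1}}\coloneqq Q^i_k(X^i_{t_k},U_k).
\]
Sample the path of $X^i$ on $[t_k,t_{k+1}]$ from its conditional law under $\mu^i$ given the two endpoints, using fresh independent randomness for each $i$ and $k$. We write $\pi^\T$ for the law of $(X^1,\dots,X^d)$.

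Given everything up to time $t_k$, the next segment of $X^i$ has the law that it has under $\mu^i$ given $\omega_{t_k}=X^i_{t_k}$. By the Markov property, $\pi^\T$ is thus a coupling of $\mu^1,\dots,\mu^d$ that is causal at each time in $\T$. Its projection onto two coordinates is the coupling $\pi^\T$ of those two marginals.

The next lemma is the backward induction of \cite{Ru85,BBLZ,BKR} in the form that we need. Take two marginals $\mu,\nu\in\M$ with functions $Q_k,\bar Q_k$, and write $X_{0:k}=(X_{t_0},\dots,X_{t_k})$.

\begin{lemma}\label{lem:discrete}
Let $v_N\colon\bar\R^{N+1}\times\bar\R^{N+1}\to\R$ be bounded, Borel and submodular. For $x=(x_0,\dots,x_k)$ and $y=(y_0,\dots,y_k)$, define recursively
\[
v_k(x,y)\coloneqq\int_0^1v_{k+1}\big((x,Q_k(x_k,u)),(y,\bar Q_k(y_k,u))\big)\D u.
\]
Then each $v_k$ is submodular. The process $v_k(X_{0:k},Y_{0:k})$ is a $(\G_{t_k})$-submartingale under every $\pi\in\cplbc(\mu,\nu)$ and a martingale under $\pi^\T$. Moreover,
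\begin{equation}\label{eq:discrete}
\E^{\pi^\T}[v_N(X_{0:N},Y_{0:N})]\le\E^\pi[v_N(X_{0:N},Y_{0:N})],\qquad\pi\in\cplbc(\mu,\nu).
\end{equation}
\end{lemma}

\begin{proof}
Submodularity is preserved by averaging and by composing each argument with an increasing map, so each $v_k$ is submodular. Under a bicausal $\pi$, the conditional laws of $X_{t_{k+1}}$ and $Y_{t_{k+1}}$ given $\G_{t_k}$ have quantile functions $Q_k(X_{t_k},\cdot)$ and $\bar Q_k(Y_{t_k},\cdot)$. Applying \eqref{eq:rearr} to the last coordinates of $v_{k+1}$ gives the submartingale property. Under $\pi^\T$ there is equality by construction. Finally, \eqref{eq:rearr} gives $\E^{\pi^\T}[v_0(X_0,Y_0)]\le\E^\pi[v_0(X_0,Y_0)]$, and \eqref{eq:discrete} follows.
\end{proof}

\subsection{Passage to the limit}

We write $\pi^n=\pi^{\T_n}$, and $\E^n$ for the corresponding expectation.

\begin{lemma}\label{lem:limit}
For any $\mu^1,\dots,\mu^d\in\M$, every weak limit point of $(\pi^n)$ is causal at all times.
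\end{lemma}

\begin{proof}
Fix $i$, $s<t$ and a bounded Borel $f$, and put $g=f-\E^{\mu^i}[f\mid\F_t]$. Let $G=\prod_jg_j(X^j)$, with each $g_j$ bounded and $\F_s$-measurable. For large $n$ there is $r\in\T_n\cap[s,t]$. Since $\E^{\mu^i}[g\mid\F_r]=0$ and $\pi^n$ is causal at $r$, we have $\E^n[g(X^i)G]=0$. By Lemma~\ref{lem:fixed}, the same holds under a limit point. A monotone class argument extends this to all bounded $G$ that are measurable for $\bigvee_{s<t}\G_s$. That $\sigma$-field equals $\G_t$ up to null sets, because there are no fixed jump times. For $t=0$, take $s=r=0$.
\end{proof}

We return to two marginals $\mu,\nu\in\M$. A \emph{test cost} is a function $\varphi(x,y)=-f(x)g(y)$ with $f,g$ bounded, continuous and increasing. Test costs extend to submodular functions on $\bar\R^2$, and their integrals determine finite measures on $\R^2$. Put
\[
m_t(\varphi)\coloneqq\inf_{\pi\in\cplbc(\mu,\nu)}\E^\pi[\varphi(X_t,Y_t)].
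\]
Call $\pi\in\cplbc(\mu,\nu)$ \emph{extremal} if it attains $m_t(\varphi)$ for every $t$ and every test cost $\varphi$. For a bicausal coupling, this is a condition on the laws of $(X_t,Y_t)$ at single times only. It nevertheless determines the coupling.

\begin{proposition}\label{prop:extremal}
There is exactly one extremal coupling $\pi^\kr_{\mu,\nu}$. It is Markov, and $\pi^n\to\pi^\kr_{\mu,\nu}$ weakly for every sequence of partitions with mesh tending to zero.
\end{proposition}

\begin{proof}
\emph{Step 1: limit points are extremal.} Fix $t$, a test cost $\varphi$ and $\pi\in\cplbc(\mu,\nu)$. Choose $r_n\in\T_n$ with $r_n\to t$. By \eqref{eq:discrete},
\[
\E^n[\varphi(X_{r_n},Y_{r_n})]\le\E^\pi[\varphi(X_{r_n},Y_{r_n})].
\]
The marginals are continuous in probability, so replacing $r_n$ by $t$ changes both sides by $o(1)$. By Lemmas~\ref{lem:fixed} and~\ref{lem:limit}, every limit point of $(\pi^n)$ is extremal.

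\emph{Step 2: extremal couplings have the same transitions.} Fix $s<t$, a test cost $\varphi$, and partitions $\T_n$ that contain $s$ and $t$. Apply Lemma~\ref{lem:discrete} on $\T_n$ to the cost $\varphi(X_t,Y_t)$. The function $v_k$ with $t_k=s$ then depends only on $(x_k,y_k)$. Call it $V_n$, and set $V=\sup_nV_n$. This is a bounded Borel function, defined without reference to any coupling. For every $\pi\in\cplbc(\mu,\nu)$, the submartingale property gives
\begin{equation}\label{eq:cond}
\E^\pi[\varphi(X_t,Y_t)\mid\G_s]\ge V(X_s,Y_s)\qquad\pi\text{-a.s.}
\end{equation}
On the other hand, $V_n$ is itself submodular. By \eqref{eq:discrete} for the cost $V_n(X_s,Y_s)$, and by the martingale property under $\pi^n$,
\[
\E^\pi[V(X_s,Y_s)]\ge\E^\pi[V_n(X_s,Y_s)]\ge\E^n[V_n(X_s,Y_s)]=\E^n[\varphi(X_t,Y_t)].
\]
Along a subsequence, $\pi^n$ converges to a bicausal coupling. Hence $\E^\pi[V(X_s,Y_s)]\ge m_t(\varphi)$. If $\pi$ is extremal, the left-hand side of \eqref{eq:cond} has expectation $m_t(\varphi)$, and so \eqref{eq:cond} is an equality.

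\emph{Step 3: conclusion.} By Step 2, every extremal $\pi$ is Markov and satisfies
\[
\E^\pi[G\,\varphi(X_t,Y_t)]=\E^\pi[G\,V(X_s,Y_s)]
\]
for bounded $\G_s$-measurable $G$. Two extremal couplings agree at single times by definition. By induction on the number of times, the last identity shows that they have the same finite-dimensional distributions, so they coincide. Existence and convergence follow from Step 1 and compactness.
\end{proof}

\subsection{Optimality and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:kr}]
It remains to prove (i) and (ii). Write $\pi^*=\pi^\kr_{\mu,\nu}$ and fix $\pi\in\cplbc(\mu,\nu)$.

(i) Extremality and approximation of indicators give
\[
D_t(a,\bar a)\coloneqq\pi^*(X_t\ge a,\,Y_t\ge\bar a)-\pi(X_t\ge a,\,Y_t\ge\bar a)\ge0.
\]
We use an identity of Hoeffding type, as in \cite{CSS}. Write $c_t=c(t,\cdot,\cdot)$, and let $\kappa_t$ be the positive measure on $\R^2$ with
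\[
\kappa_t\big((x,x']\times(y,y']\big)=c_t(x,y')+c_t(x',y)-c_t(x,y)-c_t(x',y').
\]
With $e_a(x)=\one_{\{a\le x\}}-\one_{\{a\le0\}}$, we have
\[
c_t(x,y)=c_t(x,0)+c_t(0,y)-c_t(0,0)-\int e_a(x)e_{\bar a}(y)\,\kappa_t(\D a,\D\bar a).
\]
For fixed $(x,y)$ the integrand has constant sign. The growth bound therefore justifies Fubini's theorem whenever $X_t$ and $Y_t$ have finite $p$th moments. For almost every $t$ we obtain
\[
\E^\pi[c_t(X_t,Y_t)]-\E^{\pi^*}[c_t(X_t,Y_t)]=\int D_t\D\kappa_t\ge0.
\]
Integrating over $t$ shows that $\pi^*$ is optimal.

Suppose that the $c_t$ are strictly submodular and that $\pi$ is also optimal. Then $\kappa_t$ charges every non-empty open set, and $\int D_t\D\kappa_t=0$ for almost every $t$. Since $D_t$ is continuous from the lower left, it vanishes identically for such $t$. Thus $(X_t,Y_t)$ has the same law under $\pi$ and $\pi^*$ for almost every $t$, and then for all $t$ by continuity in probability. So $\pi$ is extremal, and $\pi=\pi^*$ by Proposition~\ref{prop:extremal}.

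(ii) Let $I_n\omega$ be the c\`adl\`ag step function through the values of $\omega$ on $\T_n$, truncated to $[-n,n]$. If $C$ is defined only on continuous paths, interpolate linearly instead. Then $I_n$ is increasing in these values, $\|I_n\omega\|_\infty\le\|\omega\|_\infty$, and $I_n\omega\to\omega$ in $\Omega$; see \cite[Section~12]{Bi}. By \eqref{eq:discrete},
\[
\E^n[C(I_nX,I_nY)]\le\E^\pi[C(I_nX,I_nY)].
\]
The marginals of $\pi^n$ are fixed, so the distance from $(I_nX,I_nY)$ to $(X,Y)$ tends to zero in $\pi^n$-probability. Hence the law of $(I_nX,I_nY)$ under $\pi^n$ converges to $\pi^*$. The growth bound gives uniform integrability on both sides, and we obtain $\E^{\pi^*}[C(X,Y)]\le\E^\pi[C(X,Y)]$.
\end{proof}

\begin{remark}\label{rem:multi}
Let $\mu^1,\dots,\mu^d\in\M$ and take a limit point of the $d$-fold couplings $\pi^n$. It is causal at all times, and its projections onto pairs are the couplings $\pi^\kr_{\mu^i,\mu^j}$. All pairs can thus be coupled optimally at once. In particular, every finite subset of $(\M\cap\Pc_p,\AW_p)$ embeds isometrically into an $L^p$ space.
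\end{remark}

\section{The synchronous coupling: Identification of the limit}\label{sec:sde}

We treat equations with and without jumps together. Fix an atomless L\'evy measure $\Lambda$ on $\R\setminus\{0\}$, and consider
\begin{equation}\label{eq:jump}
\begin{split}
X_t=x_0&+\int_0^tb(s,X_s)\D s+\int_0^t\sigma(s,X_s)\D W_s\\
&+\int_0^t\!\!\int\gamma(s,X_{s-},z)\big(\Nc(\D s,\D z)-\one_{\{|\gamma(s,X_{s-},z)|\le1\}}\Lambda(\D z)\D s\big).
\end{split}
\end{equation}
Here $W$ is a Wiener process and $\Nc$ is a Poisson random measure with intensity $\D s\,\Lambda(\D z)$, both relative to a filtration to which $X$ is adapted. A solution must satisfy $\int_0^1(|b|+\sigma^2+\int(\gamma^2\wedge1)\D\Lambda)(s,X_s)\D s<\infty$ almost surely. We regard $\Nc$ as the jump measure of a L\'evy process $L$ with triplet $(0,0,\Lambda)$, and write $\mathbb W$ and $\mathbb L$ for the laws of $W$ and $L$. Both belong to $\M$. A coupling is now called synchronous if the two solutions share both $W$ and $\Nc$. Filtrations are augmented whenever stochastic calculus is used.

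\begin{assumption}\label{ass:jump}
The coefficients $b$, $\sigma\ge0$ and $\gamma\colon[0,1]\times\R^2\to\R$ are Borel. Moreover $\gamma(t,x,0)=0$, and the maps $z\mapsto\gamma(t,x,z)$ and $x\mapsto x+\gamma(t,x,z)$ are increasing.
\end{assumption}

Every L\'evy measure is, away from the origin, the image of $z^{-2}\D z$ under an increasing map fixing zero. Using one atomless $\Lambda$ for both equations therefore does not restrict their jump intensities.

\begin{theorem}\label{thm:jumps}
Let $\mu,\nu$ be laws of weak solutions of two equations \eqref{eq:jump} that satisfy Assumption~\ref{ass:jump}. For each equation, suppose that uniqueness in law holds or that the chosen law belongs to $\M$. Then $\mu,\nu\in\M$, and the optimal coupling $\pi^\kr_{\mu,\nu}$ of Theorem~\ref{thm:kr} is synchronous. If both equations are pathwise unique, it is the only synchronous coupling.
\end{theorem}

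\subsection{Uniqueness in law and stochastic monotonicity}

The next proof combines three classical devices: concatenation of solutions \cite[Chapter~6]{SV}, gluing of solutions along a common noise \cite{YW}, and exchange of two paths when they meet \cite{Ho,BPS}. Uniqueness is needed only for the initial condition $(0,x_0)$.

\begin{proposition}\label{prop:monotone}
Under Assumption~\ref{ass:jump}, suppose that \eqref{eq:jump} has a weak solution and that all weak solutions have law $\mu$. Then $\mu\in\M$.
\end{proposition}

\begin{proof}
A solution jumps only when $L$ does, so there are no fixed jump times. Fix $s\in[0,1)$.

We will twice switch from one solution to another. Suppose that, in a common filtration, $(X,W,\Nc)$ solves \eqref{eq:jump} on $[0,1]$, and $(X',W',\Nc')$ solves the same equation on $[s,1]$ from the value $X'_s$. Let $\tau$ be a stopping time with values in $[s,1]\cup\{\infty\}$ such that $X_\tau=X'_\tau$ on $\{\tau\le1\}$. Let $Z$ follow $X$ up to $\tau$ and $X'$ afterwards. Then $Z$ solves \eqref{eq:jump} with the noises
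\[
\one_{\{t\le\tau\}}\D W_t+\one_{\{t>\tau\}}\D W'_t,\qquad\one_{\{t\le\tau\}}\Nc(\D t,\D z)+\one_{\{t>\tau\}}\Nc'(\D t,\D z).
\]
These are a Wiener process and a Poisson random measure, by the characterisations of L\'evy and Watanabe \cite[Theorems~II.4.4 and~II.4.8]{JS}. Hence $Z$ has law $\mu$.

\emph{Step 1: the Markov property.} Let $f$ be a bounded Borel function of the path on $[s,1]$, and put $\hat f(x)=\E^\mu[f\mid\omega_s=x]$. We claim that every weak solution $X$, in any filtration $(\Hc_t)$, satisfies
\begin{equation}\label{eq:markov}
\E[f(X)\mid\Hc_s]=\hat f(X_s).
\end{equation}
Take a weak solution $(X',W',L')$ on $\Omega^3$, with its natural filtration $(\Hc'_t)$. Join the two probability spaces by sampling $(X',W',L')$, given $\Hc_1$, from its conditional law given $X'_s=x$ at $x=X_s$. Both solutions keep their laws, $X'_s=X_s$, and $\Hc_1$ and $\Hc_1'$ are conditionally independent given this value. Use the filtration equal to $\Hc_t$ for $t<s$ and to $\Hc_t\vee\Hc'_t$ for $t\ge s$. By the conditional independence, $\Hc$-martingales remain martingales on $[0,1]$, and $\Hc'$-martingales remain martingales on $[s,1]$.

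For $A\in\Hc_s$ we may therefore switch with $\tau=\infty$ on $A$ and $\tau=s$ off $A$. This gives
\[
\E[\hat f(X_s)]=\E[f(Z)]=\E[\one_Af(X)]+\E[\one_{A^c}\hat f(X_s)],
\]
which proves \eqref{eq:markov}. In particular $\mu$ is Markov. Let $P_{s,t}$ denote its transition kernels.

\emph{Step 2: monotonicity for almost all pairs.} Take two copies $(X,W,L)$ and $(X',W',L')$ of a weak solution that share the increments $\Xi=(L_t-L_s)_{t\ge s}$ and are conditionally independent given $\Xi$. Let $\Hc,\Hc'$ be their natural filtrations. If $G$ is bounded and $\Hc'_t$-measurable, then $\E[G\mid\Hc_1]=\E[G\mid\Xi]$. By independence of increments, this is constant if $t\le s$, and depends only on $\Xi$ up to time $t$ if $t>s$. Thus $X_s$ and $X'_s$ are independent, and $\Hc_1$ is conditionally independent of $\Hc'_t$ given $\Hc_t$. By symmetry, both copies are solutions in the filtration $\Hc\vee\Hc'$.

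On $A=\{X_s\le X'_s\}$ let $\tau=\inf\{t\ge s:X_t\ge X'_t\}$, and off $A$ let $\tau=\infty$. On $\{\tau\le1\}$, right-continuity gives $X_\tau\ge X'_\tau$. The reverse inequality is clear if $\tau=s$. If $\tau>s$, then $X_{\tau-}\le X'_{\tau-}$, and so
\[
X_\tau=X_{\tau-}+\gamma(\tau,X_{\tau-},\Delta L_\tau)\le X'_{\tau-}+\gamma(\tau,X'_{\tau-},\Delta L_\tau)=X'_\tau.
\]
We may thus switch at $\tau$. The resulting solution has $Z_s=X_s$, and $Z_t\le X'_t$ on $A$ for all $t\ge s$. Fix $t>s$ and $a\in\R$, put $\phi(x)=P_{s,t}(x,(a,\infty))$, and let $\eta$ be the law of $X_s$. Applying \eqref{eq:markov} to $Z$ and to $X'$ shows that $\phi(x)\le\phi(x')$ for $\eta\otimes\eta$-almost all pairs with $x\le x'$.

\emph{Step 3: a monotone version.} Let $\psi(x)$ be the $\eta$-essential supremum of $\phi\one_{(-\infty,x]}$. Then $\psi$ is increasing, and $\psi\le\phi$ almost everywhere by Step 2 and Fubini's theorem. For rational $r$, let $E=\{\psi\le r<\phi\}$. If $x\in E$, then $E\cap(-\infty,x]$ is $\eta$-null by the definition of $\psi(x)$. Since $E$ is a countable union of such sets, it is null. Hence $\phi=\psi$ almost everywhere. Intersecting the sets $\{\phi=\psi\}$ over rational $a$ gives the set $S$ of Definition~\ref{def:M}.
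\end{proof}

\begin{remark}\label{rem:strong}
The law $\mu$ of a continuous strong Markov process also belongs to $\M$; cf.\ \cite[Proposition~5.2]{BPS}. Here we mean that $\mu(\omega_t\in\cdot\mid\F_\tau)=P_{\tau,t}(\omega_\tau,\cdot)$ on $\{\tau\le t\}$, for a jointly Borel kernel and all stopping times $\tau$. Indeed, take independent copies $X,X'$, and let $\tau$ be their first meeting time in $[s,1]$. Given either copy, $\tau$ is a stopping time for the other. So the events $\{X_t>a,\tau\le t\}$ and $\{X'_t>a,\tau\le t\}$ have the same conditional probability given $(X_s,X'_s)$. On $\{X_s\le X'_s,\tau>t\}$ we have $X_t<X'_t$. This gives the conclusion of Step 2, and Step 3 applies. Theorem~\ref{thm:jumps} therefore covers strong Markov solutions of \eqref{eq:sde} even when uniqueness in law fails.
\end{remark}

\subsection{The continuous martingale part}

In this subsection and the next, Assumption~\ref{ass:jump} holds and $\mu\in\M$ is the law of a weak solution of \eqref{eq:jump}. Write $\sigma_t=\sigma(t,X_t)$ and $\gamma_t(z)=\gamma(t,X_{t-},z)$. The characteristics of a solution are functions of its path, so they are also its characteristics in its own filtration. Under $\mu$ we thus have the canonical representation \cite[Theorem~II.2.34]{JS}
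\begin{equation}\label{eq:canonical}
X_t=x_0+\int_0^tb(s,X_s)\D s+X^c_t+R_t+\sum_{s\le t}\Delta X_s\one_{\{|\Delta X_s|>1\}}.
\end{equation}
Here $X^c$ is a continuous local martingale with $\D\langle X^c\rangle_t=\sigma_t^2\D t$, and $R$ is a purely discontinuous local martingale with $\Delta R=\Delta X\one_{\{|\Delta X|\le1\}}$. Jumps of $X$ larger than $a>0$ have intensity $\Lambda(\gamma_t>a)$.

\begin{lemma}\label{lem:brownian}
Let $(X,B)$ have law $\pi^\kr_{\mu,\mathbb W}$. Then $X^c=\int\sigma_t\D B_t$.
\end{lemma}

\begin{proof}
Put $\theta_t=\one_{\{\sigma_t>0\}}$ and $M=\int\theta_t\sigma_t^{-1}\D X^c_t$, with $0/0=0$. Then $M$ is a measurable functional of $X$, and it is a martingale with $\D\langle M\rangle_t=\theta_t\D t$. Let $\pi^n$ be the couplings of $\mu$ and $\mathbb W$ along $\T_n$. We will show that
\begin{equation}\label{eq:cov}
\E^n[M_1B_1]\longrightarrow\E\int_0^1\theta_t\D t.
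\end{equation}
This suffices. Indeed, by Lemma~\ref{lem:fixed} the limit in \eqref{eq:cov} equals $\E[M_1B_1]$ under $\pi^\kr_{\mu,\mathbb W}$. Under that coupling $M$ and $B$ are martingales in the joint filtration. Since $M=\int\theta\D M$, we get
\[
\E\Big[\Big(M_1-\int_0^1\theta_t\D B_t\Big)^2\Big]=2\,\E\int_0^1\theta_t\D t-2\,\E[M_1B_1]=0.
\]
Hence $X^c=\int\sigma\D M=\int\sigma\D B$.

To prove \eqref{eq:cov}, adjoin an independent Wiener process $W^0$ and set $W=M+\int(1-\theta)\D W^0$. In the filtration of $(X,W^0)$, this is a Wiener process with $X^c=\int\sigma\D W$ and $M=\int\theta\D W$. The law of $(X,W)$ does not depend on $n$. For a process $Z$, let $\nabla^nZ$ be the step process equal to $\delta_kZ/\sqrt{h_k}$ on $(t_k,t_{k+1}]$. Put
\[
\chi^n=\nabla^nX,\qquad\zeta^n=\nabla^nW,\qquad\xi^n=\nabla^nB.
\]
We say that $Z^n\to0$ \emph{in measure} if $\E^n\int_0^1|Z^n_t|\wedge1\D t\to0$.

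\emph{Step 1: $\chi^n-\sigma\zeta^n\to0$ in measure.} This concerns only the law of $(X,W)$. If $Z$ has finite variation, then $\int_0^1|\nabla^nZ|\D t=\sum_k\sqrt{h_k}\,|\delta_kZ|\to0$ almost surely. If $Z$ is a square-integrable martingale starting at zero, then $\E\int_0^1|\nabla^nZ|^2\D t=\E[Z_1^2]$.

By the first observation, only the terms $X^c$ and $R$ in \eqref{eq:canonical} matter. After localisation we may assume that both are square-integrable martingales. Then $R$ is an $L^2$-limit of martingales of finite variation, namely the compensated sums of its jumps above a threshold. The two observations give $\nabla^nR\to0$ in measure.

Next, choose a bounded simple adapted process $\sigma'$ within $\varepsilon$ of $\sigma$ in $L^2(\D t\otimes\P)$. We have $\nabla^n\int\sigma'\D W=\sigma'\zeta^n$ outside a bounded number of cells, whose total length tends to zero. Both $\nabla^n\int(\sigma-\sigma')\D W$ and $(\sigma-\sigma')\zeta^n$ have $L^1$-norm at most $\varepsilon$, by the Cauchy--Schwarz inequality. As $\varepsilon$ is arbitrary, the claim follows.

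\emph{Step 2: $\theta(\xi^n-\zeta^n)\to0$ in measure.} Apply Lemma~\ref{lem:step} to $\arctan\sigma$ and take tangents. This gives step processes $s^n\ge0$ that converge to $\sigma$ in measure, whose values $s^n_k$ depend only on the path of $X$ up to $t_k$.

Condition on this path. Then $\xi^n_k$ and $\zeta^n_k$ are both standard normal. By the construction of $\pi^n$, both $\chi^n_k$ and $s^n_k\xi^n_k$ are increasing functions of $U_k$. The metric $\varrho(x,y)=|\arctan x-\arctan y|$ is bounded and submodular, so \eqref{eq:rearr} yields
\[
\E^n[\varrho(\chi^n_k,s^n_k\xi^n_k)]\le\E^n[\varrho(\chi^n_k,s^n_k\zeta^n_k)].
\]
By the triangle inequality and Step 1,
\[
\E^n\int_0^1\varrho(s^n\xi^n,s^n\zeta^n)\D t\le2\,\E^n\int_0^1\varrho(\chi^n,s^n\zeta^n)\D t\longrightarrow0.
\]
The sequences $s^n,\xi^n,\zeta^n$ are bounded in measure. It follows that $s^n(\xi^n-\zeta^n)\to0$, and then $\sigma(\xi^n-\zeta^n)\to0$, in measure. This implies the claim.

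\emph{Step 3: proof of \eqref{eq:cov}.} Let $\theta^n$ be the approximation of $\theta$ from Lemma~\ref{lem:step}. It takes values in $[0,1]$, so $\theta^n\to\theta$ in $L^2$. By Step 2 and the boundedness of $\xi^n-\zeta^n$ in $L^4$, we have $\theta^n(\xi^n-\zeta^n)\to0$ in $L^2$. Also,
\[
\sum_k\E\big[(\delta_kM-\theta^n_k\delta_kW)^2\big]=\E\int_0^1(\theta-\theta^n)^2\D t\longrightarrow0.
\]
Since $\pi^n$ is causal at the times of $\T_n$, both $(M_{t_k})$ and $(B_{t_k})$ are $(\G_{t_k})$-martingales. Using the Cauchy--Schwarz inequality twice, we find
\[
\E^n[M_1B_1]=\sum_k\E^n[\delta_kM\,\delta_kB]=\E^n\int_0^1\theta^n\zeta^n\xi^n\D t+o(1)=\E\int_0^1\theta^n(\zeta^n)^2\D t+o(1).
\]
As $\zeta^n_k$ is independent of $\theta^n_k$, the last expectation equals $\E\int_0^1\theta^n\D t=\E\int_0^1\theta\D t$.
\end{proof}

\subsection{The jumps}

The following lemma is trivial when $\gamma=0$, so its proof is not needed for Theorem~\ref{thm:main}.

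\begin{lemma}\label{lem:jumps}
Let $(X,L)$ have law $\pi^*=\pi^\kr_{\mu,\mathbb L}$. Then, almost surely, $\Delta X_t=\gamma_t(\Delta L_t)$ for all $t$.
\end{lemma}

\begin{proof}
Fix $a>0$ such that $X$ almost surely has no jump of size $a$. This excludes only countably many values. Fix also $z>0$ and $m\in\mathbb N$. Consider the counting processes
\[
J_t=m\wedge\#\{s\le t:\Delta X_s>a\},\qquad\bar J_t=m\wedge\#\{s\le t:\Delta L_s>z\}.
\]
Their intensities $\lambda_t=\Lambda(\gamma_t>a)\one_{\{J_{t-}<m\}}$ and $\bar\lambda_t=\Lambda((z,\infty))\one_{\{\bar J_{t-}<m\}}$ are integrable.

\emph{Step 1: many jumps are simultaneous.} We claim that
\begin{equation}\label{eq:common}
\E^{\pi^*}\sum_t\Delta J_t\,\Delta\bar J_t\ge\E^{\pi^*}\int_0^1\lambda_t\wedge\bar\lambda_t\D t.
\end{equation}
Let $\pi^n$ be the couplings of $\mu$ and $\mathbb L$ along $\T_n$. Let $E_k$ be the event that $\delta_kX>a$ and that fewer than $m$ of the earlier increments $\delta_jX$ exceed $a$. Define $\bar E_k$ in the same way from $L$ and $z$.

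For a c\`adl\`ag path with no jump of size $a$, we have $\one_{E_k}=\delta_kJ$ for all $k$ once the mesh is small enough. Both sides sum to at most $m$, so $\sum_k\E|\one_{E_k}-\delta_kJ|\to0$. Put $p_k=\mu(E_k\mid\F_{t_k})$. In the notation of Lemma~\ref{lem:step} we have $\E[\delta_kJ\mid\F_{t_k}]=h_k\lambda^n_k$, and therefore $\sum_k\E|p_k-h_k\lambda^n_k|\to0$. The same holds for the barred quantities.

Under $\pi^n$, given $\G_{t_k}$, each of $E_k$ and $\bar E_k$ says that $U_k$ exceeds some threshold. Their intersection thus has conditional probability $p_k\wedge\bar p_k$. With Lemma~\ref{lem:step}, this gives
\[
\E^n\sum_k\delta_kJ\,\delta_k\bar J=\E^n\sum_kp_k\wedge\bar p_k+o(1)=\E^n\int_0^1\lambda_t\wedge\bar\lambda_t\D t+o(1).
\]
Since $\bar\lambda$ is bounded, Lemma~\ref{lem:fixed}, applied for each $t$, shows that this converges to the right-hand side of \eqref{eq:common}.

Let $T_i$ and $\bar T_j$, for $i,j\le m$, be the jump times of $J$ and $\bar J$, with the value $2$ for a jump that does not occur. Once the mesh is below $\varepsilon$,
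\[
\sum_k\delta_kJ\,\delta_k\bar J\le\sum_{i,j\le m}\one_{\{T_i\vee\bar T_j\le1,\ |T_i-\bar T_j|\le\varepsilon\}}.
\]
The conditions on the right are closed in $(T_i,\bar T_j)$. Apply Lemma~\ref{lem:fixed} and the portmanteau theorem, and then let $\varepsilon\to0$. This proves \eqref{eq:common}.

\emph{Step 2: identification.} We work under $\pi^*$, where $\lambda,\bar\lambda$ remain the intensities in the joint filtration. We have
\[
\sum_t\Delta J_t\,\Delta\bar J_t\le\int_0^1\one_{\{\lambda_t<\bar\lambda_t\}}\D J_t+\int_0^1\one_{\{\lambda_t\ge\bar\lambda_t\}}\D\bar J_t.
\]
The integrands are predictable, so the right-hand side has expectation $\E^{\pi^*}\int_0^1\lambda_t\wedge\bar\lambda_t\D t$. By \eqref{eq:common}, equality holds almost surely. Hence every jump of $\bar J$ at which $\lambda_t\ge\bar\lambda_t$ is also a jump of $J$. Letting $m\to\infty$, we find that almost surely, for all $t$ and all rational $z>0$,
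\begin{equation}\label{eq:implication}
\Delta L_t>z\ \text{ and }\ \Lambda(\gamma_t>a)\ge\Lambda((z,\infty))\quad\Longrightarrow\quad\Delta X_t>a.
\end{equation}

The process $z_t=\inf\{z>0:\gamma_t(z)>a\}$ is predictable. As $\Lambda$ has no atoms, almost surely no jump of $L$ satisfies $\Delta L_t=z_t$. If $\gamma_t(\Delta L_t)>a$, we can therefore choose a rational $z\in(z_t,\Delta L_t)$. Since $\gamma_t$ is increasing, \eqref{eq:implication} applies and gives $\Delta X_t>a$. So the process
\[
\#\{s\le t:\Delta X_s>a\}-\#\{s\le t:\gamma_s(\Delta L_s)>a\}
\]
is increasing. Both terms have compensator $\int_0^t\Lambda(\gamma_s>a)\D s$. The difference is thus also a local martingale, and it vanishes.

Letting $a$ run through a countable dense set, we see that $\Delta X_t$ and $\gamma_t(\Delta L_t)$ have the same positive part for all $t$. Negative parts are treated in the same way, with events on which $U_k$ lies below a threshold.
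\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
By Proposition~\ref{prop:monotone}, $\mu,\nu\in\M$. Apply Remark~\ref{rem:multi} to the four laws $\mu,\nu,\mathbb W,\mathbb L$, and write $(X,Y,B,L)$ for the resulting process. In the joint filtration, $B$ is a Wiener process, the jump measure $\Nc$ of $L$ is a Poisson random measure, and \eqref{eq:canonical} remains the canonical representation of $X$.

By Lemmas~\ref{lem:brownian} and~\ref{lem:jumps}, $X^c=\int\sigma_t\D B_t$ and $\Delta X_t=\gamma_t(\Delta L_t)$. Then $R$ and the compensated integral of $\gamma_t(z)\one_{\{|\gamma_t(z)|\le1\}}$ against $\Nc$ are purely discontinuous local martingales with the same jumps, so they coincide \cite[Corollary~I.4.19]{JS}. Thus \eqref{eq:canonical} says that $X$ solves \eqref{eq:jump} driven by $(B,\Nc)$. The same argument applies to $Y$. Since $(X,Y)$ has law $\pi^\kr_{\mu,\nu}$, this coupling is synchronous.

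Under pathwise uniqueness, every solution is a fixed measurable function of its driving noise \cite{YW,Ku}. If this holds for both equations, there is only one synchronous coupling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:jumps} with vanishing jump coefficients, and take $\pi^*=\pi^\kr_{\mu,\nu}$. Parts (i) and (ii) follow from Theorem~\ref{thm:kr}(i).

For (iii), suppose that the first equation is pathwise unique. Then there is a measurable map $F$ such that $X=F(W)$ for every solution $(X,W)$. By Cherny's theorem \cite{Ch}, uniqueness in law for the second equation implies that the joint law of $(Y,W)$ is the same for all of its weak solutions. Every synchronous coupling is the law of $(F(W),Y)$, so there is only one.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with an equation that has no strong solution.

\begin{example}[sticky Brownian motion]
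For $\beta>0$, consider
\[
\D X_t=\beta\one_{\{X_t=0\}}\D t+\one_{\{X_t>0\}}\D W_t,\qquad X_0=0.
\]
This equation satisfies Assumption~\ref{ass:main} but has no strong solution \cite{Wa,EP}. Let $\mu$ be the law of $X$. Warren \cite{Wa} showed that, given $W$, the variable $X_t$ is distributed as $(W_t-\min_{s\le t}W_s-T)^+$, where $T$ is an independent exponential variable of rate $2\beta$. By Theorem~\ref{thm:main}(i) and (iii),
\[
\AW_p^p(\mu,\mathbb W)=\int_0^1\E\Big|\big(W_t-\min_{s\le t}W_s-T\big)^+-W_t\Big|^p\D t,\qquad p\ge1.
\]
Now couple $\mu$ with itself. Two solutions that are conditionally independent given $W$ form a synchronous coupling with positive cost, whereas $\AW_p(\mu,\mu)=0$. So when neither equation is pathwise unique, a synchronous coupling need not be optimal, and the selection made by Theorem~\ref{thm:kr} is needed.
\end{example}

\subsection{The role of the hypotheses}

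\begin{example}[failure without uniqueness in law]
Let $\phi(t)=1-2t$ and $\sigma(t,x)=|\phi(t)|$. Let $b(t,x)=-2x/\phi(t)$ for $t\ne1/2$, and $b(1/2,x)=0$. For a Wiener process $B$, the process $X_t=\phi(t)B_t$ is a strong solution of \eqref{eq:sde} with $x_0=0$, driven by $W=\int\operatorname{sign}\phi\D B$. Uniqueness in law fails, because any multiple of $(t-1/2)^+$ may be added to $X$.

Let $\mu$ be the law of $X$, and let $\nu=\mathbb W$. Since $X$ and $B$ generate the same filtration, under any bicausal coupling we have $\D\langle B,Y\rangle_t=\rho_t\D t$ with $|\rho|\le1$. From $\int_s^1\phi(t)\D t=-s(1-s)$ we obtain
\[
\E\int_0^1|X_t-Y_t|^2\D t=\int_0^1t\,(\phi(t)^2+1)\D t+2\,\E\int_0^1s(1-s)\rho_s\D s.
\]
The minimum is attained only for $\rho=-1$. The only synchronous coupling of $\mu$ and $\nu$ has $Y=W$, that is $\rho=\operatorname{sign}\phi$, and it is not optimal.
\end{example}

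\begin{example}[non-uniqueness for $p=1$]
Let $X_t=W_t$ and $Y_t=t+\bar W_t$. Every coupling has $\E|X_t-Y_t|\ge t$, with equality if $X\le Y$. Let $\D\bar W=-\D W$ from time $1/2$ until the paths next meet, and $\D\bar W=\D W$ at all other times. This bicausal coupling keeps $X\le Y$, so it attains $\AW_1$, but it is not synchronous.
\end{example}

\subsection{The supremum norm}

The cost $\|X-Y\|_\infty$ is discussed in \cite[Section~5.3]{BKR}, where the Knothe--Rosenblatt rearrangement is shown to be suboptimal for two atomic laws in discrete time. The same failure occurs for smooth, time-homogeneous and uniformly elliptic SDEs.

\begin{example}
Choose $\phi\in C_c^\infty(\R)$ with $\phi(0)=0$, $\sup|\phi'|<1$ and $\phi'(1)=3/4$, such that $|\phi|$ attains its maximum over $[0,1]$ exactly at $1/2$ and $1$, with $\phi(1/2)=\phi(1)=m>0$. This is possible for small $m$. Put $f_\pm(x)=x\pm\phi(x)$ and, for $\varepsilon>0$,
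\[
X_t=f_+(t+\varepsilon W_t),\qquad Y_t=f_-(t+\varepsilon\bar W_t).
\]
By It\^o's formula, these processes solve SDEs started at zero, with drifts $(f_\pm'+\varepsilon^2f_\pm''/2)\circ f_\pm^{-1}$ and diffusion coefficients $\varepsilon f_\pm'\circ f_\pm^{-1}$.

Let $\bar W=W$ or $\bar W=-W$. Uniformly in $t$, we have $X_t-Y_t=2\phi(t)+\varepsilon Z_t+O(\varepsilon^2\|W\|_\infty^2)$, where $Z_t=f_+'(t)W_t-f_-'(t)\bar W_t$. Hence $(\|X-Y\|_\infty-2m)/\varepsilon\to Z_{1/2}\vee Z_1$ as $\varepsilon\to0$, and this quotient is bounded in absolute value by $4\|W\|_\infty$. Since $Z$ is centred, dominated convergence gives, for $p\ge1$,
\[
\E\|X-Y\|_\infty^p=(2m)^p+\tfrac12\,\varepsilon p\,(2m)^{p-1}\,\E|Z_1-Z_{1/2}|+o(\varepsilon).
\]
For $\bar W=W$ we have $Z_1-Z_{1/2}=\frac32W_1$, which has variance $9/4$. For $\bar W=-W$ we have $Z_1-Z_{1/2}=2(W_1-W_{1/2})$, which has variance $2$. For small $\varepsilon$, the synchronous coupling therefore costs strictly more than the anti-synchronous one.
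\end{example}

\begin{thebibliography}{99}

\bibitem{BBLZ} J.~Backhoff, M.~Beiglb\"ock, Y.~Lin, and A.~Zalashko. Causal transport in discrete time and applications. \emph{SIAM J. Optim.}, 27, 2017.

\bibitem{BKR} J.~Backhoff-Veraguas, S.~K\"allblad, and B.~A. Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.

\bibitem{Ba} M.~T. Barlow. One dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc. (2)}, 26, 1982.

\bibitem{BL} M.~Beiglb\"ock and D.~Lacker. Denseness of adapted processes among causal couplings. arXiv:1805.03185.

\bibitem{BPS} M.~Beiglb\"ock, G.~Pammer, and W.~Schachermayer. From Bachelier to Dupire via optimal transport. \emph{Finance Stoch.}, 26, 2022.

\bibitem{BF} J.~B\'erard and B.~Fr\'enais. The comonotone flow of a stochastically monotone Feller process on the real line. arXiv:2311.18391.

\bibitem{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

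\bibitem{BT} J.~Bion-Nadal and D.~Talay. On a Wasserstein-type distance between solutions to stochastic differential equations. \emph{Ann. Appl. Probab.}, 29, 2019.

\bibitem{CSS} S.~Cambanis, G.~Simons, and W.~Stout. Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete}, 36, 1976.

\bibitem{Ch} A.~S. Cherny. On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.}, 46, 2002.

\bibitem{CL} R.~Cont and F.~R. Lim. Causal transport on path space. arXiv:2412.02948.

\bibitem{EP} H.-J. Engelbert and G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics}, 86, 2014.

\bibitem{HR} M.~Hitz and B.~A. Robinson. Bicausal optimal transport for SDEs with irregular coefficients. arXiv:2403.09941.

\bibitem{Ho} D.~G. Hobson. Volatility misspecification, option pricing and superreplication via coupling. \emph{Ann. Appl. Probab.}, 8, 1998.

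\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem{JL} Y.~Jiang and F.~R. Lim. Stability, discretization, and optimality of continuous-time causal optimal transport. arXiv:2611.00353.

\bibitem{KL} W.~Y. Kang and T.~S. Lim. On optimal Markovian couplings of L\'evy processes. arXiv:2509.23086.

\bibitem{Ku} T.~G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{LO} T.~S. Lim and R.~S. Ooi. Optimal couplings of L\'evy processes in the class of immersion couplings. arXiv:2606.24290.

\bibitem{Ru83} L.~R\"uschendorf. Solution of a statistical optimization problem by rearrangement methods. \emph{Metrika}, 30, 1983.

\bibitem{Ru85} L.~R\"uschendorf. The Wasserstein distance and approximation theorems. \emph{Z. Wahrsch. Verw. Gebiete}, 70, 1985.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

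\bibitem{Wa} J.~Warren. Branching processes, the Ray--Knight theorem, and sticky Brownian motion. In \emph{S\'eminaire de Probabilit\'es XXXI}. Springer, 1997.

\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11, 1971.

\end{thebibliography}

\end{document}
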